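\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Mk}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\hdim}{\dim_H}
\newcommand{\adim}{\dim_A}
\newcommand{\lhdim}{\underline{\dim}_H}
\newcommand{\uhdim}{\overline{\dim}_H}
\newcommand{\ld}{\underline{d}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of the universal projection theorem}
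\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the \textit{universal projection theorem} of B\'ar\'any, Simon and \'Spiewak, under its original hypotheses. The theorem concerns a transversal family of maps $\Pi_\lam:X\to\R^d$ and a relative dimension separable collection $\Mk$ of measures on $X$. Outside a single null set of parameters, every $\mu\in\Mk$ is sent to a measure of the expected Hausdorff dimension, and $\Pi_\lam$ is $\mu$-nearly bi-Lipschitz provided that $X$ has Assouad dimension less than $d$. We deduce both assertions from one elementary first moment inequality, whose exceptional set does not depend on $\mu$. The argument also gives the dimension formula in a pointwise form.
\end{abstract}

\keywords{transversality, projection theorems, local dimension, Assouad dimension}
\subjclass[2020]{28A80, 28A75, 28A78}

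\maketitle

\section{Introduction}

\subsection{Marstrand's theorem and its universal version}
A typical projection loses no more dimension than it has to. For orthogonal projections of sets this is the theorem of Marstrand \cite{Mar}, see also Kaufman \cite{Kau} and Mattila \cite{Mat}. Versions for measures are found in \cite{HT,HK,SY}. The same principle governs other families of maps $\Pi_\lam:X\to\R^d$ which satisfy a \textit{transversality condition}, such as the coding maps of many parametrized iterated function systems \cite{PoS,PeS}. In each case one fixes a measure $\mu$ on $X$ and obtains
\begin{equation}\label{eq:intro}
\hdim\Pi_\lam\mu=\min\{d,\hdim\mu\}\quad\text{for almost every }\lam .
\end{equation}

B\'ar\'any, Simon and \'Spiewak \cite[Theorem 2.7]{BSS} showed that one exceptional set in \eqref{eq:intro} serves a whole collection $\Mk$ of measures, if $\Mk$ is \textit{relative dimension separable} and its members satisfy a weak doubling condition. The ergodic measures of a full shift are the main example. They also obtained a simultaneous version of a theorem of Bara\'nski, Gutman and \'Spiewak \cite{BGS} on pointwise H\"older inverses of typical projections. These two statements form the \textit{universal projection theorem}. For its applications to self-conformal sets and to multifractal analysis, see \cite{BSS}.

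\subsection{Main results - a proof by one first moment inequality}
We reprove the universal projection theorem in full generality (Theorem \ref{thm:main}). The idea is to settle the uniformity in $\mu$ once, before any projection appears.

First we add up the countably many reference measures provided by separability. A greedy choice of a net at each scale $r=2^{-n}$ then splits $X$ into finitely many cells, which carry weights of bounded total mass. For every $\mu\in\Mk$, the $\mu$-mass of the cell of a $\mu$-typical point is eventually at most $r^{-\eps}$ times its weight (Lemma \ref{lem:nets}). Now attach to each cell any non-negative integrable function of $\lam$. The convergence of a single series shows that for almost every $\lam$ and \textit{all} $\mu\in\Mk$, the function attached to the cell of a $\mu$-typical point is eventually at most $r^{-2\eps}$ times its integral (Proposition \ref{prop:markov}).

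The two parts of the theorem come from two choices of this function. The total weight of the cells whose images lie close to the image of the given cell yields the dimension formula. The number of distant cells with this property yields the H\"older inverse.

\subsection{Relation to earlier work}
The only previous proof known to us is the one in \cite[Section 6]{BSS}. Its method was followed by B\'ar\'any and Mohammadpour \cite[Section 7]{BM} for self-affine systems. In \cite{BSS} the dimension formula rests on a bound for the integral over $\lam$ of a supremum over $\mu$ of energies. This requires a decomposition in two scales, auxiliary sets on which the reference measure satisfies Frostman and doubling bounds, and a stratification by the dimension of $\mu$ and by the Lipschitz constant of $\Pi_\lam$. The H\"older part requires a second uniform estimate. None of these steps is needed below. In addition we obtain the formula for lower local dimensions, which covers the lower and upper Hausdorff dimensions at once.

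Several ingredients are borrowed. From \cite{BSS} we keep the freezing of the metric near a parameter and the idea of trading $\mu$-masses of small sets for reference masses. The count over annuli in Section \ref{sec:holder} follows \cite[Lemma 6.4]{BSS}, which builds on \cite{BGS}. Potentials were used to project local dimensions in \cite{HK,SY}. The greedy selection comes from the proof of Vitali's covering lemma. Countable mixtures are a standard device of universal coding \cite{Rya}, and Lemma \ref{lem:compare} is a metric form of Barron's lemma on code lengths \cite{Bar}. Proposition \ref{prop:markov} is close in spirit to the pointwise approach to Marstrand's theorem of Lutz and Stull \cite{LS} and Stull \cite{Stu}, where a universal semimeasure plays the role of our mixture. No result of these works is used in the proofs.

\section{Main result: the universal projection theorem}\label{sec:main}

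We work in the setting of \cite[Section 2]{BSS}. Thus $X$ is a compact space, and $U$ is a topological space with a locally finite Borel measure $\eta$. The space $U$ is hereditary Lindel\"of, which means that any open cover of any subset of $U$ has a countable subcover. An integer $d\ge1$ is fixed. Each $\lam\in U$ comes with a metric $\rho_\lam$ inducing the topology of $X$ and with a map $\Pi_\lam:X\to\R^d$. The hypotheses on these objects are the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Given $\lam_0\in U$ and $\xi\in(0,1)$, there are a neighbourhood $U'$ of $\lam_0$ and $H\in(0,\infty)$ with
\[H^{-1}\rho_\lam(x,y)^{1+\xi}\le\rho_{\lam_0}(x,y)\le H\rho_\lam(x,y)^{1-\xi}\quad\text{for all }\lam\in U',\ x,y\in X.\]
\item\label{A2} Every map $\Pi_\lam:(X,\rho_\lam)\to\R^d$ is Lipschitz.
\item\label{A3} Given $\lam_0\in U$ and $\xi>0$, there are a neighbourhood $U'$ of $\lam_0$ and $K<\infty$ with
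\[\eta\big(\{\lam\in U':|\Pi_\lam x-\Pi_\lam y|<\rho_\lam(x,y)\,r,\ \rho_\lam(x,y)\ge\delta\}\big)\le K\delta^{-\xi}r^{d-\xi}\]
for all $x,y\in X$ and $r,\delta>0$.
\end{enumerate}

The next three notions are also taken from \cite{BSS}. They refer to one metric $\rho$ on $X$, with open balls $B(x,r)$, and to finite Borel measures on $X$.

\begin{defn}
The \textbf{relative dimension} of $\mu$ and $\nu$ is the quantity
\[\dim(\mu\|\nu,\rho)=\esssup_{x\sim\mu}\ \limsup_{r\to0}\left|\frac{\log\mu(B(x,r))-\log\nu(B(x,r))}{\log r}\right|\in[0,\infty].\]
A collection $\Mk$ is \textbf{relative dimension separable} if there are finite Borel measures $\nu_1,\nu_2,\ldots$ such that $\inf_j\dim(\mu\|\nu_j,\rho)=0$ for all $\mu\in\Mk$.
\end{defn}

\begin{defn}
We call $\mu$ \textbf{weakly diametrically regular} if $\mu$-a.e.\ $x$ satisfies
\[\log\mu(B(x,2r))-\log\mu(B(x,r))=o(|\log r|)\quad\text{as }r\to0.\]
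\end{defn}

\begin{defn}
A Lipschitz map $\Pi:(X,\rho)\to\R^d$ is \textbf{$\mu$-nearly bi-Lipschitz} if for $\mu$-a.e.\ $x$ and all $\alpha\in(0,1)$ one can find $C(x,\alpha)<\infty$ with $\rho(x,y)\le C(x,\alpha)|\Pi x-\Pi y|^\alpha$ for all $y\in X$.
\end{defn}

We write $\ld_\lam(\mu,x)$ for the lower local dimension in the metric $\rho_\lam$. All dimensions are defined in Section \ref{sec:prelim}. The theorem below is \cite[Theorem 2.7]{BSS} with the pointwise formula \eqref{eq:pointwise} added.

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A3}. Let $\Mk$ be a collection of non-zero finite Borel measures on $X$ which, in each of the metrics $\rho_\lam$, is relative dimension separable and consists of weakly diametrically regular measures. Then there is an $\eta$-null set $Z\subset U$ such that every $\lam\in U\setminus Z$ and every $\mu\in\Mk$ satisfy the following.
\begin{enumerate}[label=(\arabic*)]
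\item\label{it:dim} One has
\begin{equation}\label{eq:pointwise}
\ld(\Pi_\lam\mu,\Pi_\lam x)=\min\{d,\ld_\lam(\mu,x)\}\quad\text{for $\mu$-a.e. }x.
\end{equation}
In particular, $\lhdim\Pi_\lam\mu=\min\{d,\lhdim(\mu,\rho_\lam)\}$ and $\uhdim\Pi_\lam\mu=\min\{d,\uhdim(\mu,\rho_\lam)\}$.
\item\label{it:holder} The map $\Pi_\lam:(X,\rho_\lam)\to\R^d$ is $\mu$-nearly bi-Lipschitz whenever $\adim(X,\rho_\lam)<d$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Throughout, $r_n=2^{-n}$ for $n\ge1$. A set is \textit{$r$-separated} if its distinct points are at distance at least $r$. The image of a measure $\sigma$ under a map $g$ is written $g\sigma$. Since balls are open, $y\mapsto\sigma(B(y,r))$ is lower semicontinuous, hence Borel.

\begin{defn}
For a finite Borel measure $\sigma$ on a separable metric space $(Y,\rho)$, the \textbf{lower local dimension} and the \textbf{lower} and \textbf{upper Hausdorff dimensions} are
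\[\ld(\sigma,y)=\liminf_{r\to0}\frac{\log\sigma(B(y,r))}{\log r},\qquad\lhdim\sigma=\essinf_{y\sim\sigma}\ld(\sigma,y),\qquad\uhdim\sigma=\esssup_{y\sim\sigma}\ld(\sigma,y).\]
The \textbf{Assouad dimension} $\adim(Y,\rho)$ is the infimum of those $a>0$ for which there is $M$ such that, whenever $0<r<R$, each ball of radius $R$ is covered by at most $M(R/r)^a$ balls of radius $r$.
\end{defn}

The number $\ld(\sigma,y)$ lies in $[0,\infty]$, is infinite off the support of $\sigma$, and can be computed along the radii $r_n$. We record two direct consequences of its definition. If $g$ is a $\beta$-H\"older map with constant $C$, then $B(y,r)\subset g^{-1}B(g(y),Cr^\beta)$, and so
\begin{equation}\label{eq:holderdim}
\ld(\sigma,y)\ge\beta\,\ld(g\sigma,g(y))\quad\text{for all }y.
\end{equation}
If $0<s<s'<\ld(\sigma,y)$, then $\sigma(B(y,t))\le t^{s'}$ for small $t$. Hence
\begin{equation}\label{eq:potential}
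\int\rho(y,u)^{-s}\,d\sigma(u)=s\int_0^\infty\frac{\sigma(B(y,t))}{t^{s+1}}\,dt<\infty\quad\text{whenever }0<s<\ld(\sigma,y).
\end{equation}

We also need the familiar fact that a measure has the smallest possible local dimension at its own typical points.

\begin{lem}\label{lem:compare}
If $\sigma$ and $\tau$ are finite Borel measures on a separable metric space $Y$, then $\ld(\tau,y)\ge\ld(\sigma,y)$ for $\sigma$-a.e.\ $y$.
\end{lem}

\begin{proof}
Let $E_n=\{y:\sigma(B(y,2r_n))\le n^{-2}\tau(B(y,r_n))\}$. A maximal $2r_n$-separated subset of $E_n$ is countable. The balls of radius $2r_n$ around its points cover $E_n$, and those of radius $r_n$ are disjoint. Therefore $\sigma(E_n)\le n^{-2}\tau(Y)$. By the Borel--Cantelli lemma, $\sigma$-a.e.\ $y$ satisfies $\tau(B(y,r_n))<n^2\sigma(B(y,2r_n))$ for all large $n$, which gives the claim.
\end{proof}

\section{Relative dimension separability and first moments}\label{sec:moments}

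In this section $\rho$ is any one of the metrics $\rho_\lam$, and $\Mk$ is as in Theorem \ref{thm:main}. The hypotheses on $\Mk$ are used only in the next lemma.

\begin{lem}\label{lem:nets}
There exist a finite Borel measure $\nu$ on $X$, finite $2r_n$-separated sets $F_n\subset X$, and Borel maps $X\ni x\mapsto x_n\in F_n$ with $\rho(x,x_n)<2r_n$, which have the following property. Put $m_n(z)=\nu(B(z,r_n))$. For every $\mu\in\Mk$ and $\eps>0$ there are Borel sets $A_1,A_2,\ldots$, whose union has full $\mu$-measure, such that
\begin{equation}\label{eq:domination}
\mu(\{x\in A_N:x_n=z\})\le r_n^{-\eps}m_n(z)\quad\text{for all }n\ge N\text{ and }z\in F_n.
\end{equation}
\end{lem}

\begin{proof}
Take $\nu_1,\nu_2,\ldots$ from the definition of relative dimension separability. Let $\nu=\sum_jc_j\nu_j$, where the numbers $c_j>0$ are so small that $\nu$ is finite.

Given $n$, choose the points $z_1,z_2,\ldots$ of $F_n$ one at a time. As long as $Y_k=X\setminus\bigcup_{i<k}B(z_i,2r_n)$ is non-empty, pick $z_k\in Y_k$ with $m_n(z_k)\ge\frac12\sup_{Y_k}m_n$. The chosen points are $2r_n$-separated, so the process stops by compactness. For $x\in X$ let $x_n=z_k$, where $k$ is the first index with $x\in B(z_k,2r_n)$. Then $x\in Y_k$, and hence
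\begin{equation}\label{eq:greedy}
m_n(x)\le2m_n(x_n)\quad\text{for all }x\in X.
\end{equation}

Now fix $\mu\in\Mk$ and $\eps>0$, and set
\[A_N=\big\{x\in X:\mu(B(x,4r_n))\le\tfrac12r_n^{-\eps}m_n(x)\text{ for all }n\ge N\big\}.\]
Choose $j$ with $\dim(\mu\|\nu_j,\rho)<\eps/3$. By weak diametric regularity and the choice of $j$, for $\mu$-a.e.\ $x$ and all large $n$ we have
\[\mu(B(x,4r_n))\le r_n^{-\eps/3}\mu(B(x,r_n))\le r_n^{-2\eps/3}\nu_j(B(x,r_n))\le c_j^{-1}r_n^{-2\eps/3}m_n(x)\le\tfrac12r_n^{-\eps}m_n(x).\]
Thus $\bigcup_NA_N$ has full measure. Finally, if the set in \eqref{eq:domination} contains a point $x$, then it lies in $B(x,4r_n)$. Its measure is then at most $\frac12r_n^{-\eps}m_n(x)\le r_n^{-\eps}m_n(z)$, by \eqref{eq:greedy}.
\end{proof}

The following form of Markov's inequality provides all the uniformity in $\mu$ that we shall need.

\begin{prop}\label{prop:markov}
Let $\eps>0$, and let $f_{n,z}:U\to[0,\infty)$ be $\eta$-integrable for $n\ge1$ and $z\in F_n$. Then there is an $\eta$-null set outside which every $\lam$ has the following property: for every $\mu\in\Mk$ and $\mu$-a.e.\ $x$,
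\[f_{n,x_n}(\lam)\le r_n^{-2\eps}\int f_{n,x_n}\,d\eta\quad\text{for all large }n.\]
\end{prop}

\begin{proof}
Put $g_{n,z}=f_{n,z}/\int f_{n,z}\,d\eta$, with $g_{n,z}=0$ if the integral vanishes. After discarding a null set of parameters, $f_{n,z}=g_{n,z}\int f_{n,z}\,d\eta$ for all $n$ and $z$. The balls $B(z,r_n)$, $z\in F_n$, are disjoint, so $\sum_{z\in F_n}m_n(z)\le\nu(X)$. Therefore the series
\[S(\lam)=\sum_{n\ge1}r_n^{\eps}\sum_{z\in F_n}m_n(z)g_{n,z}(\lam)\]
has finite integral, and converges $\eta$-almost everywhere. Note that it does not involve $\mu$.

Fix $\lam$ with $S(\lam)<\infty$. For any $\mu\in\Mk$ and any $N$, inequality \eqref{eq:domination} gives
\[\int_{A_N}\sum_{n\ge N}r_n^{2\eps}g_{n,x_n}(\lam)\,d\mu(x)\le S(\lam)<\infty.\]
Hence $r_n^{2\eps}g_{n,x_n}(\lam)\to0$ for $\mu$-a.e.\ $x\in A_N$, and so for $\mu$-a.e.\ $x\in X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

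Whenever a parameter $\lam_0\in U$ is fixed, we write $\rho=\rho_{\lam_0}$ and take $\nu$, $F_n$, $x_n$, $m_n$ from Lemma \ref{lem:nets} for this metric. Balls and local dimensions in $X$ which carry no subscript refer to $\rho$.

\subsection{Preliminaries on transversality}
We first express \ref{A1}--\ref{A3} in terms of $\rho$ and the nets. The set $T_n(z,w)$ below accounts for the parameters at which the cells of $z$ and $w$ have close images.

\begin{lem}\label{lem:trans}
Let $\lam_0\in U$ and $\eps\in(0,1)$. There are an open neighbourhood $W$ of $\lam_0$, a constant $C$, and measurable sets $T_n(z,w)\subset W$ for $n\ge1$ and $z,w\in F_n$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:metric} $\rho_\lam\le C\rho^{1-\eps}$ for all $\lam\in W$;
\item\label{it:size} $\displaystyle\eta(T_n(z,w))\le Cr_n^{-\eps}\Big(\frac{r_n}{r_n+\rho(z,w)}\Big)^d$;
\item\label{it:close} for each $\lam\in W$ there is $n(\lam)$ such that for all $n\ge n(\lam)$ and $x,y\in X$,
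\[|\Pi_\lam x-\Pi_\lam y|<r_n\quad\Longrightarrow\quad\lam\in T_n(x_n,y_n).\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\xi\in(0,\eps)$ so small that $(1-\xi)(d-\xi)\ge\frac d{1-\xi}-\eps$. Let $W\ni\lam_0$ be an open set of finite measure on which \ref{A1} and \ref{A3} hold with this $\xi$. Then
\[(\rho/H)^{\frac1{1-\xi}}\le\rho_\lam\le(H\rho)^{\frac1{1+\xi}}\quad\text{for }\lam\in W.\]
This gives \ref{it:metric}, because $\rho$ is bounded and $\frac1{1+\xi}>1-\xi>1-\eps$.

Put $T_n(z,z)=W$, which satisfies \ref{it:size} as $\eta(W)<\infty$. For $z\ne w$ let $\delta=(\rho(z,w)/H)^{1/(1-\xi)}$ and
\[T_n(z,w)=\big\{\lam\in W:|\Pi_\lam z-\Pi_\lam w|<\rho_\lam(z,w)\,r_n^{1-\xi}/\delta\big\}.\]
Since $\rho_\lam(z,w)\ge\delta$ on $W$, this is the intersection of $W$ with one of the sets in \ref{A3}.\footnote{Its measurability is thus implicit in \ref{A3}. If \ref{A3} is read as a bound on outer measure, replace $T_n(z,w)$ by a Borel superset in $W$ of the same outer measure. No other measurability in $\lam$ is needed.} Hence
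\[\eta(T_n(z,w))\le K\delta^{-d}r_n^{(1-\xi)(d-\xi)}\le Kr_n^{-\eps}\Big(\frac{Hr_n}{\rho(z,w)}\Big)^{\frac d{1-\xi}},\]
and \ref{it:size} follows because $\rho(z,w)\ge r_n$.

Finally, let $\lam\in W$ and let $L$ be the Lipschitz constant of $\Pi_\lam$ from \ref{A2}. If $|\Pi_\lam x-\Pi_\lam y|<r_n$, then
\[|\Pi_\lam x_n-\Pi_\lam y_n|<r_n+2L(2Hr_n)^{\frac1{1+\xi}}\le r_n^{1-\xi},\]
once $n$ is large in terms of $L$, $H$ and $\xi$. Using $\rho_\lam(z,w)\ge\delta$ again, we obtain \ref{it:close}.
\end{proof}

\subsection{Theorem \ref{thm:main} - local and Hausdorff dimensions}

\begin{proof}[{\bf Proof of point \ref{it:dim} of Theorem \ref{thm:main}}]
The inequality $\le$ in \eqref{eq:pointwise} holds for every $\lam$. Indeed, the bound $\ld_\lam(\mu,x)$ follows from \ref{A2} and \eqref{eq:holderdim}. The bound $d$ follows from Lemma \ref{lem:compare}, with $\sigma=\Pi_\lam\mu$ and with $\tau$ the Lebesgue measure on an open ball containing $\Pi_\lam(X)$.

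For the opposite inequality, fix $\lam_0\in U$ and $\eps\in(0,1)$, and take $W$, $C$, $T_n$ from Lemma \ref{lem:trans}. We apply Proposition \ref{prop:markov} to
\[f_{n,z}=\sum_{w\in F_n}m_n(w)\ind_{T_n(z,w)}.\]
Let $x\in X$ and $0<s\le d$. For $w\in F_n$ and $y\in B(w,r_n)$ we have $\rho(x,y)\le3(r_n+\rho(x_n,w))$, so Lemma \ref{lem:trans}\ref{it:size} gives $\eta(T_n(x_n,w))\le Cr_n^{-\eps}(3r_n/\rho(x,y))^s$. Integrating over $y\in B(w,r_n)$ with respect to $\nu$ and summing over these disjoint balls, we get
\begin{equation}\label{eq:mean}
\int f_{n,x_n}\,d\eta\le3^sCr_n^{s-\eps}\int\rho(x,y)^{-s}\,d\nu(y).
\end{equation}

Fix $\lam\in W$ outside the null set of Proposition \ref{prop:markov}. Take any $\mu\in\Mk$, and let $\mu_N$ be its restriction to the set $A_N$ of Lemma \ref{lem:nets}. We use in turn Lemma \ref{lem:trans}\ref{it:close}, inequality \eqref{eq:domination}, and Proposition \ref{prop:markov} together with \eqref{eq:mean}. For $\mu$-a.e.\ $x$, all large $n$ and all $s\in(0,d]$ they give
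\begin{align*}
\Pi_\lam\mu_N\big(B(\Pi_\lam x,r_n)\big)&\le\sum_{w\in F_n}\mu(\{y\in A_N:y_n=w\})\,\ind_{T_n(x_n,w)}(\lam)\\
&\le r_n^{-\eps}f_{n,x_n}(\lam)\le3^sCr_n^{s-4\eps}\int\rho(x,y)^{-s}\,d\nu(y).
\end{align*}
By \eqref{eq:potential}, the last integral is finite if $s<\ld(\nu,x)$. Therefore
\[\ld(\Pi_\lam\mu_N,\Pi_\lam x)\ge\min\{d,\ld(\nu,x)\}-4\eps\quad\text{for $\mu$-a.e. }x.\]
By Lemma \ref{lem:compare}, $\mu$-a.e.\ $x\in A_N$ satisfies both $\ld(\Pi_\lam\mu,\Pi_\lam x)\ge\ld(\Pi_\lam\mu_N,\Pi_\lam x)$ and $\ld(\nu,x)\ge\ld(\mu,x)$. Moreover, $\ld(\mu,x)\ge(1-\eps)\ld_\lam(\mu,x)$ by Lemma \ref{lem:trans}\ref{it:metric} and \eqref{eq:holderdim} for the identity map. As $N$ is arbitrary,
\begin{equation}\label{eq:almost}
\ld(\Pi_\lam\mu,\Pi_\lam x)\ge(1-\eps)\min\{d,\ld_\lam(\mu,x)\}-4\eps\quad\text{for every $\mu\in\Mk$ and $\mu$-a.e. }x.
\end{equation}

Statement \eqref{eq:almost} makes no reference to $\lam_0$. Countably many of the sets $W$ cover $U$, so it holds for $\eta$-a.e.\ $\lam\in U$. Letting $\eps\to0$ along a sequence proves \eqref{eq:pointwise}. The formulas for $\lhdim$ and $\uhdim$ follow by taking the essential infimum and supremum over $x$.
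\end{proof}

\subsection{Theorem \ref{thm:main} - Assouad dimension and the H\"older inverse}\label{sec:holder}

\begin{proof}[{\bf Proof of point \ref{it:holder} of Theorem \ref{thm:main}}]
Let $U_0=\{\lam\in U:\adim(X,\rho_\lam)<d\}$. Fix $\alpha\in(0,1)$ and $\lam_0\in U_0$. A ball of radius $r_n$ contains at most one point of $F_n$, so there are $a\in(0,d)$ and $M$ with
\begin{equation}\label{eq:count}
\#(F_n\cap B(z,R))\le M(R/r_n)^a\quad\text{for all }n\ge1,\ z\in X,\ R>r_n.
\end{equation}
Choose $\eps\in(0,1-\alpha)$ with $3\eps<(1-\alpha)(d-a)$, and take $W$, $C$, $T_n$ from Lemma \ref{lem:trans}. This time we apply Proposition \ref{prop:markov} to
\[f_{n,z}=\sum_{w\in F_n,\ \rho(z,w)\ge r_n^\alpha}\ind_{T_n(z,w)}.\]
Split the sum into the annuli $2^kr_n^\alpha\le\rho(z,w)<2^{k+1}r_n^\alpha$. Then \eqref{eq:count} and Lemma \ref{lem:trans}\ref{it:size} give
\[\int f_{n,z}\,d\eta\le\sum_{k\ge0}M\big(2^{k+1}r_n^{\alpha-1}\big)^a\cdot Cr_n^{-\eps}\big(2^kr_n^{\alpha-1}\big)^{-d}=C'r_n^{(1-\alpha)(d-a)-\eps},\]
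where $C'<\infty$ does not depend on $n$ or $z$.

Fix $\lam\in W$ outside the null set of Proposition \ref{prop:markov}, and take any $\mu\in\Mk$. By the choice of $\eps$, for $\mu$-a.e.\ $x$ the integers $f_{n,x_n}(\lam)$ tend to zero, so they vanish for large $n$. Fix such an $x$. By Lemma \ref{lem:trans}\ref{it:close} there is $N$ such that for all $n\ge N$ and $y\in X$,
\[|\Pi_\lam x-\Pi_\lam y|<r_n\quad\Longrightarrow\quad\rho(x_n,y_n)<r_n^\alpha\quad\Longrightarrow\quad\rho(x,y)<5r_n^\alpha.\]
Write $t=|\Pi_\lam x-\Pi_\lam y|$. If $t<r_N$, taking the infimum over all $n\ge N$ with $t<r_n$ gives $\rho(x,y)\le5(2t)^\alpha$. If $t\ge r_N$, then $\rho(x,y)\le\diam(X,\rho)(t/r_N)^\alpha$. Since $\rho$ is bounded and $1-\eps>\alpha$, Lemma \ref{lem:trans}\ref{it:metric} bounds $\rho_\lam$ by a constant multiple of $\rho^\alpha$. Hence there is $C_x<\infty$ such that
\begin{equation}\label{eq:inverse}
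\rho_\lam(x,y)\le C_x|\Pi_\lam x-\Pi_\lam y|^{\alpha^2}\quad\text{for all }y\in X.
\end{equation}

Countably many of the sets $W$ cover $U_0$. Thus for $\eta$-a.e.\ $\lam\in U_0$, a bound \eqref{eq:inverse} holds for every $\mu\in\Mk$ and $\mu$-a.e.\ $x$. It implies the same bound with any smaller positive exponent and another constant, as $\Pi_\lam(X)$ is bounded. Letting $\alpha\to1$ along a sequence completes the proof.
\end{proof}

\end{document}
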